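# A short determination of $q^{[p/8]}\pmod p$ for primes $p=c^2+d^2=x^2+qy^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a prime $p=c^2+d^2=x^2+qy^2\equiv1\pmod 4$ with $q$ odd, Z.-H. Sun evaluated $q^{[p/8]}\pmod p$ in terms of $c,d,x,y$, provided that $(c,x+d)=1$ or $(d,x+c)$ is a power of $2$. We give a short proof of his evaluation and of the resulting reciprocity laws. It uses one linear identity in $\mathbb Z[i]$ and the classical quartic reciprocity law. The proof does not need the coprimality condition, which Sun had conjectured to be superfluous.

## 1. Introduction

We write $[\cdot]$ for the floor function and $(m,n)$ for the greatest common divisor. For odd $m$ of either sign we put $\left(\frac2m\right)=(-1)^{(m^2-1)/8}$.

If $\varpi$ is a Gaussian prime of odd norm and $\varpi\nmid\beta$, then $\left(\frac\beta\varpi\right)_4$ is the power of $i$ congruent to $\beta^{(\varpi\bar\varpi-1)/4}$ modulo $\varpi$. Multiplicativity in the lower entry defines the quartic Jacobi symbol $\left(\frac\beta\gamma\right)_4$ for $\gamma$ of odd norm. It depends only on the ideal $(\gamma)$ and on $\beta$ modulo $\gamma$, and conjugating both entries inverts it. In symbols and congruences we allow fractions whose denominators are prime to the modulus.

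Throughout, $p\equiv1\pmod4$ is a prime, $q$ is an odd integer of either sign with $p\nmid q$, and $c,d,x,y$ are integers with
$$p=c^2+d^2=x^2+qy^2,\qquad d=2^rd_0,\quad y=2^ty_0,\qquad c\equiv d_0\equiv y_0\equiv1\pmod 4 .$$
We put $\pi=c+di$ and $q^*=(-1)^{(q-1)/2}q$.

The case $q=3$, $p\equiv 1\pmod{24}$ of the problem of evaluating $q^{[p/8]}\pmod p$ was settled by cyclotomy in [HW] and [H]. Sun conjectured further evaluations in [S1]. In [S2, Theorems 3.1–3.5] he treated every odd $q$ under the condition
$$(c,x+d)=1\quad\text{or}\quad(d_0,x+c)=1,\tag{$*$}$$
and he deduced five reciprocity laws [S2, Theorems 4.1–4.5]. He conjectured that these laws hold without $(*)$ [S2, Remark 4.1]. This part of his work was published as [S3], and the sequel [S4] keeps conditions of the same kind.

Beli [B] proved four conjectures of Sun on the companion problem for quadratic units. The two problems are linked for special $q$ (see Remark 4.2), and we claim no priority where our statements overlap with his.

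The only earlier proof we know for general $q$ is Sun's. It consists of five separate calculations with quartic symbols, subdivided according to the powers of $2$ in $d$, $x+c$ and $x+d$. We replace them by one calculation, Lemma 3.1.

Call $\alpha\in\mathbb Z[i]$ *admissible* if it is prime to $q$ and
$$x\alpha\equiv\pi\bar\alpha\pmod q .$$
Theorem 3.1 shows that admissible numbers always exist, and it evaluates $q^{[p/8]}\pmod p$ in terms of any one of them. Two particular choices of $\alpha$ give Sun's five theorems. Here are some sample statements, none of which requires $(*)$.

(1.1) If $p\equiv1\pmod8$, $x\equiv1\pmod4$, $\alpha$ is admissible and $\left(\frac\alpha q\right)_4=i^m$, then
$$q^{\frac{p-1}8}\equiv(-1)^{\frac{q+1}2\cdot\frac d4+\frac y4}(d/c)^m\pmod p .$$

(1.2) If $p\equiv1\pmod 8$, $q\equiv7\pmod8$ is prime and $\left(\frac{c-di}{c+di}\right)^{(q+1)/8}\equiv i^m\pmod q$, then
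$$q^{\frac{p-1}8}\equiv(-1)^{\frac y4}(d/c)^m\pmod p .$$

(1.3) If $p\equiv q\equiv1\pmod8$, $q=a^2+b^2$ is prime and $\left(\frac{ac+bd}{ac-bd}\right)^{(q-1)/8}\equiv(b/a)^m\pmod q$, then
$$q^{\frac{p-1}8}\equiv(-1)^{\frac{d+xy}4}(d/c)^m\pmod p .$$

Two ideas are taken from [S2]: the reduction to the symbol $\left(\frac{x/y}\pi\right)_4$, and the use of quartic reciprocity with an auxiliary modulus such as $x+\pi$. Our modulus is $\gamma=x\theta+\pi\bar\theta$, the usual resolvent from Hilbert's Theorem 90. The simplification comes from the identity
$$\pi\bar\gamma-x\gamma=qy^2\theta .$$
Read modulo $\gamma$, it relates $qy^2$ directly to $\pi$. Read modulo $y_0$, it accounts for the factor $y_0^2$. The free parameter $\theta$ lets us make $\gamma$ primary and prime to $qy$. This removes both the comparison of powers of $2$ and the condition $(*)$.

## 2. Basic lemmas

A Gaussian integer $u+vi$ is *primary* if $v$ is even and $u+v\equiv1\pmod4$. The first lemma is the classical quartic reciprocity law with its supplements. It is the only result our proofs quote.

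**Lemma 2.1** ([IR, Chapter 9], [Lem, Chapter 6]). *For coprime primary numbers $\gamma=u+vi$ and $\gamma'=u'+v'i$,*
$$\left(\frac{\gamma'}\gamma\right)_4=(-1)^{\frac{vv'}4}\left(\frac\gamma{\gamma'}\right)_4,\tag{2.1}$$
$$\left(\frac i\gamma\right)_4=i^{\frac{1-u}2},\quad\left(\frac{1+i}\gamma\right)_4=i^{\frac{u-v-1-v^2}4},\quad\left(\frac{-1}\gamma\right)_4=(-1)^{\frac v2},\quad\left(\frac2\gamma\right)_4=i^{-\frac v2}.\tag{2.2}$$
*For coprime $l,m\in\mathbb Z$ with $m$ odd,*
$$\left(\frac lm\right)_4=1,\qquad\left(\frac im\right)_4=\left(\frac2m\right).\tag{2.3}$$

The next lemma is a standard consequence; compare [S2, Lemma 2.6].

**Lemma 2.2.** *If $\gamma=u+vi$ is primary and $(u,v)=1$, then $\bar\gamma$ is prime to $\gamma$ and*
$$\left(\frac{2\bar\gamma}\gamma\right)_4=\left(\frac{4u}\gamma\right)_4=\left(\frac2u\right).$$

*Proof.* We have $2\bar\gamma\equiv4u\pmod\gamma$, and $4u$ is prime to $u^2+v^2$. The integer $u^*=(-1)^{v/2}u$ is primary, so Lemma 2.1 gives
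$$\left(\frac{4u}\gamma\right)_4=\left(\frac{u^*}\gamma\right)_4=\left(\frac\gamma u\right)_4=\left(\frac{vi}u\right)_4=\left(\frac2u\right).\qquad\square$$

**Lemma 2.3.**

(i) *The integers $p$, $x$ and $qy$ are pairwise coprime.*

(ii) *If $p\equiv1\pmod8$, then $4\mid d$. If $p\equiv5\pmod8$, then $d\equiv2\pmod8$. In both cases $\left(\frac2c\right)=(-1)^{[p/8]}$.*

(iii) *If $x$ is even, then $t=0$ and $q\equiv p-x^2\pmod8$. If $x$ is odd, then $t\ge2$ or $t=1$ according as $p\equiv1$ or $5\pmod8$.*

(iv) *If $\gamma$ is primary and prime to $\pi$, then $\left(\frac\pi\gamma\right)_4=\left(\frac\gamma\pi\right)_4$.*

*Proof.* A prime dividing two of $p,x,qy$ must be $p$. It then divides both $x$ and $y$, which gives $p^2\mid p$. This proves (i). For (ii) and (iii), reduce $p=c^2+d^2$ modulo $16$ and $p=x^2+qy^2$ modulo $8$.

For (iv), let $\gamma=u+vi$ and apply (2.1) to the primary number $(-1)^{d/2}\pi$. The sign $(-1)^{dv/4}$ cancels against $\left(\frac{-1}\gamma\right)_4^{d/2}$. $\square$

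**Lemma 2.4.** *The symbol $\left(\frac\alpha q\right)_4$ has the same value for all admissible $\alpha$.*

*Proof.* If $\alpha$ and $\beta$ are admissible, then $x\alpha\cdot\pi\bar\beta\equiv\pi\bar\alpha\cdot x\beta\pmod q$. Hence $\alpha\bar\beta$ is congruent modulo $q$ to its conjugate, and so to its real part. By (2.3), $\left(\frac{\alpha\bar\beta}q\right)_4=1=\left(\frac{\beta\bar\beta}q\right)_4$. $\square$

## 3. Determination of $q^{[p/8]}\pmod p$ using $\left(\frac\alpha q\right)_4$

**Lemma 3.1.** *Let $\lambda\in\{1,-1,\frac{1+i}2\}$ be such that $\lambda x+\bar\lambda\pi=u+vi$ is a primary Gaussian integer. Then admissible numbers exist, and each admissible $\alpha$ satisfies*
$$\left(\frac{\lambda x/y_0}\pi\right)_4=(-1)^{\frac v2\left(\frac{q-1}2+t\right)}\left(\frac2u\right)\left(\frac{2\lambda}{u+vi}\right)_4\left(\frac\alpha q\right)_4 .$$

*Proof.* Let $h$ be $16p$ times the product of the odd rational primes that divide $qy$ but do not divide $u+vi$. Put
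$$\delta=1+hi,\qquad\gamma=\lambda x\delta+\bar\lambda\pi\bar\delta=(u+vi)\bar\delta+2\lambda xhi .$$
Then $\gamma\in\mathbb Z[i]$ and $\gamma\equiv u+vi\pmod h$, so $\gamma$ is primary. Since $\pi\bar\pi-x^2=qy^2$, we have
$$\pi\bar\gamma-x\gamma=\lambda qy^2\delta.\tag{3.1}$$

We first check coprimality. Suppose that a rational prime $\ell$ divides $\gamma$. Then $\ell$ is odd and divides $qy^2\delta$ by (3.1), so it divides the real part $qy^2$. If $\ell\nmid u+vi$, then $\ell\mid h$ and $\gamma\equiv u+vi\not\equiv0\pmod\ell$. If $\ell\mid u+vi$, then $\ell\nmid xh$ by Lemma 2.3(i), and $\gamma\equiv2\lambda xhi\not\equiv0\pmod\ell$. Hence there is no such $\ell$, and Lemma 2.2 applies to $\gamma$.

Moreover $\gamma\equiv\lambda x\pmod\pi$, because $p\mid h$. Thus $\gamma$ is prime to $\pi\bar\gamma$. Now (3.1) shows that $\gamma$ is prime to $qy\delta$ and is admissible.

Since $\delta=1+hi$ with $16p\mid h$, all four symbols in (2.2) equal $1$ for the modulus $\delta$. So do $\left(\frac{\bar\delta}\delta\right)_4$, by Lemma 2.2, and $\left(\frac\pi\delta\right)_4=\left(\frac\delta\pi\right)_4$. Therefore
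$$\left(\frac\delta\gamma\right)_4=\left(\frac\gamma\delta\right)_4=\left(\frac{\bar\lambda\pi\bar\delta}\delta\right)_4=1 .$$
Multiply (3.1) by $2$ and reduce modulo $\gamma$. Lemmas 2.2 and 2.3(iv) give
$$\left(\frac{2\lambda}\gamma\right)_4\left(\frac{qy^2}\gamma\right)_4=\left(\frac\pi\gamma\right)_4\left(\frac{2\bar\gamma}\gamma\right)_4=\left(\frac{\lambda x}\pi\right)_4\left(\frac2u\right).\tag{3.2}$$

Next, (3.1) gives $x\gamma^2\equiv\pi\gamma\bar\gamma\pmod{y_0}$. As $x$ and $\gamma\bar\gamma$ are rational, (2.3) and Lemma 2.3(iv) yield
$$\left(\frac\gamma{y_0}\right)_4^2=\left(\frac\pi{y_0}\right)_4=\left(\frac{y_0}\pi\right)_4 .$$
Write $qy^2=(-1)^{\frac{q-1}2}4^t\cdot q^*y_0^2$, where $q^*y_0^2$ is primary. Then (2.1) and (2.2) give
$$\left(\frac{qy^2}\gamma\right)_4=(-1)^{\frac v2\left(\frac{q-1}2+t\right)}\left(\frac\gamma q\right)_4\left(\frac{y_0}\pi\right)_4.\tag{3.3}$$

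Substitute (3.3) into (3.2). The lemma follows, because $\left(\frac\gamma q\right)_4=\left(\frac\alpha q\right)_4$ by Lemma 2.4, and $\left(\frac{2\lambda}\gamma\right)_4$ depends only on $\gamma$ modulo $16$ by (2.2). $\square$

**Theorem 3.1.** *Admissible numbers exist. Let $\alpha$ be one of them, put*
$$\varepsilon=\begin{cases}
(-1)^{\frac d4+[\frac{x+2}4]}&\text{if }p\equiv1\pmod8,\ 2\mid x,\\[2pt]
(-1)^{[\frac x4]}\,i&\text{if }p\equiv5\pmod8,\ 2\mid x,\\[2pt]
(-1)^{\frac{q+1}2\cdot\frac d4+\frac y4}\left(\frac2q\right)^{\frac{x-1}2}&\text{if }p\equiv1\pmod8,\ 2\nmid x,\\[2pt]
i^{\frac{3-q}2}\left(-\left(\frac2q\right)\right)^{\frac{x+1}2}&\text{if }p\equiv5\pmod8,\ 2\nmid x,
\end{cases}$$
*and write $\varepsilon\left(\frac\alpha q\right)_4=i^j$. Then*
$$q^{[p/8]}\equiv\begin{cases}(d/c)^j\pmod p&\text{if }p\equiv1\pmod8,\\[2pt] (d/c)^j\,y/x\pmod p&\text{if }p\equiv5\pmod8.\end{cases}\tag{3.4}$$

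*Proof.* It suffices to show that $\alpha$ exists and that
$$\left(\frac{x/y}\pi\right)_4=\left(\frac2c\right)\varepsilon\left(\frac\alpha q\right)_4.\tag{3.5}$$
Indeed, $i\equiv d/c\pmod\pi$, so (3.5) and Lemma 2.3(ii) give $(x/y)^{(p-1)/4}\equiv(-1)^{[p/8]}(d/c)^j\pmod p$. This is (3.4), since $(x/y)^2\equiv-q\pmod p$.

We obtain (3.5) by choosing $\lambda$ in Lemma 3.1. We use Lemma 2.3(ii), (iii) freely, together with
$$\left(\frac2{c+w}\right)=\left(\frac2c\right)\left(\frac2{1+w}\right)\qquad(w\text{ even}),\tag{3.6}$$
which holds because $c+w\equiv c(1+w)\pmod8$.

*Suppose that $x$ is even.* Then $t=0$ and $q\equiv1\pmod4$. Take $\lambda=(-1)^{(x+d)/2}$, so that $u+vi=\lambda(x+c)+\lambda di$ is primary. We have $\left(\frac\lambda\pi\right)_4=\lambda^{d/2}=\left(\frac\lambda{u+vi}\right)_4$. Hence Lemma 3.1, (2.2) and (3.6) give
$$\left(\frac{x/y}\pi\right)_4=\left(\frac2c\right)(-1)^{[\frac{x+2}4]}\,i^{-\lambda d/2}\left(\frac\alpha q\right)_4 .$$
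The factor $i^{-\lambda d/2}$ is $(-1)^{d/4}$ if $4\mid d$, and it is $(-1)^{x/2}i$ if $d\equiv2\pmod8$. Since $\frac x2=[\frac x4]+[\frac{x+2}4]$, this is (3.5).

*Suppose that $x$ is odd.* A number $\alpha$ is admissible for $x$ exactly when $i\alpha$ is admissible for $-x$. The substitution $(x,\alpha)\mapsto(-x,i\alpha)$ multiplies $\varepsilon$ by $(-1)^{d/2}\left(\frac2q\right)$ and $\left(\frac\alpha q\right)_4$ by $\left(\frac2q\right)$. It therefore multiplies both sides of (3.5) by $(-1)^{d/2}$, and we may assume that $x+d\equiv1\pmod4$.

Take $\lambda=\frac{1+i}2$. Then $v=\frac{x+d-c}2$ and $u=c+v$, so $u+vi$ is primary. By (3.6) and (2.2),
$$\left(\frac2u\right)\left(\frac{1+i}{u+vi}\right)_4=\left(\frac2c\right)i^{\frac{v^2+2v}4}\,i^{\frac{c-1-v^2}4}=\left(\frac2c\right)i^{\frac{x+d-1}4}.$$
Thus Lemma 3.1 gives (3.5) with $\varepsilon$ replaced by
$$\varepsilon'=(-1)^{\frac v2\left(\frac{q-1}2+t\right)}\,i^{\frac{x+d-1}4}\left(\frac{2^{t-1}(1+i)}\pi\right)_4^{-1}.$$
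We check that $\varepsilon'=\varepsilon$, using $x^2-c^2=d^2-qy^2$.

If $p\equiv1\pmod8$, then $x\equiv1\pmod4$ and $\frac{x-c}8\cdot\frac{x+c}2=(d/4)^2-q(y/4)^2$. So $\frac{x-c}8$ is an integer of the same parity as $\frac{d+y}4$, and $\frac v2\equiv\frac d4\pmod2$. As $\pi$ is primary, (2.2) gives $\left(\frac{2^{t-1}(1+i)}\pi\right)_4=(-1)^{(t-1)\frac d4}\,i^{\frac{c-d-1}4}$. Therefore
$$\varepsilon'=(-1)^{\frac{q+1}2\cdot\frac d4}\,i^{\frac{x-c+2d}4}=(-1)^{\frac{q+1}2\cdot\frac d4+\frac y4}=\varepsilon .$$

If $p\equiv5\pmod8$, then $t=1$ and $x\equiv3\pmod4$. The integer $s=\frac{x+c}4$ satisfies
$$1-q\equiv d_0^2-qy_0^2=4s^2-2cs\equiv2s\pmod8 .$$
Hence $\frac v2=s+\frac{d-2c}4\equiv\frac{q-1}2\pmod2$, and the first factor of $\varepsilon'$ is $1$. As $-\pi$ is primary, (2.2) gives $\left(\frac{1+i}\pi\right)_4=i^{\frac{d-c-5}4}$. Therefore $\varepsilon'=i^{s+1}=i^{\frac{3-q}2}=\varepsilon$. $\square$

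Sun's theorems now follow by substituting for $\alpha$. We write out the constants so that the statements can be compared.

**Corollary 3.1** (cf. [S2, Theorems 3.1 and 3.2]). *Assume $(c,x+d)=1$, or only $(q,x+d)=1$, and let $\left(\frac{c/(x+d)+i}q\right)_4=i^k$. Then (3.4) holds with $i^j=(-1)^{[q/8]}\eta\,i^k$, where $\eta$ is given by the following table. The congruences are modulo $8$, and a dash marks a case that cannot occur.*

| | $q\equiv1$ | $q\equiv3$ | $q\equiv5$ | $q\equiv7$ |
|---|---|---|---|---|
| $p\equiv1$, $x$ even | $(-1)^{\frac{d+x}4}$ | – | $(-1)^{\frac{d+x-2}4}i$ | – |
| $p\equiv5$, $x$ even | $(-1)^{\frac{x-2}4}i$ | – | $(-1)^{\frac x4}$ | – |
| $p\equiv1$, $x$ odd | $(-1)^{\frac{d+y}4}$ | $(-1)^{\frac{x-1}2+\frac y4}i$ | $(-1)^{\frac{x+1}2+\frac{d+y}4}i$ | $-(-1)^{\frac y4}$ |
| $p\equiv5$, $x$ odd | $(-1)^{\frac{x+1}2}i$ | $i$ | $-1$ | $(-1)^{\frac{x+1}2}$ |

*Proof.* The first hypothesis implies the second, because $c^2=qy^2+(x+d)(x-d)$. Take
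$$\alpha=(1+i)x+(1-i)\pi=(1-i)\bigl(c+(x+d)i\bigr).$$
Then $\pi\bar\alpha-x\alpha=(1+i)qy^2$ and $\alpha\bar\alpha=4x(x+d)+2qy^2$, so $\alpha$ is admissible. By Lemma 2.1,
$$\left(\frac\alpha q\right)_4=\left(\frac{1+i}q\right)_4^{-1}i^k=i^{\frac{1-q^*}4}\,i^k .$$
Here $i^{(1-q^*)/4}$ is $(-1)^{[q/8]}$ times $1,i,-i,-1$ for $q\equiv1,3,5,7\pmod8$ respectively. Multiplying these four numbers by $\varepsilon$ gives the table. For even $x$, note that $4\mid x$ exactly when $p\equiv q\pmod8$. $\square$

**Corollary 3.2** (cf. [S2, Theorems 3.3–3.5]). *Assume $(d_0,x+c)=1$, or only $(q,x+c)=1$, and let $\left(\frac{d/(x+c)-i}q\right)_4=i^k$. Then (3.4) holds with*
$$i^{j-k}=\left(\frac2q\right)\varepsilon=\begin{cases}
(-1)^{\frac d4+[\frac x4]}&\text{if }p\equiv1\pmod8,\ 2\mid x,\\[2pt]
-(-1)^{[\frac{x+2}4]}\,i&\text{if }p\equiv5\pmod8,\ 2\mid x,\\[2pt]
(-1)^{\frac{q+1}2\cdot\frac d4+\frac y4}\left(\frac2q\right)^{\frac{x+1}2}&\text{if }p\equiv1\pmod8,\ 2\nmid x,\\[2pt]
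-i^{\frac{3-q}2}&\text{if }p\equiv5\pmod8,\ x\equiv1\pmod4,\\[2pt]
i&\text{if }p\equiv5\pmod8,\ x\equiv-q\equiv3\pmod4,\\[2pt]
-1&\text{if }p\equiv5\pmod8,\ x\equiv q\equiv3\pmod4.
\end{cases}$$

*Proof.* The first hypothesis implies the second, because $d^2=qy^2+(x+c)(x-c)$. Take $\alpha=x+\pi=i\bigl(d-(x+c)i\bigr)$. Then $\pi\bar\alpha-x\alpha=qy^2$ and $\alpha\bar\alpha=2x(x+c)+qy^2$, so $\alpha$ is admissible. By (2.3), $\left(\frac\alpha q\right)_4=\left(\frac2q\right)i^k$. For even $x$, the displayed values follow from $\left(\frac2q\right)=(-1)^{(x+d)/2}$, which holds by Lemma 2.3. For odd $x$ they are read off from the definition of $\varepsilon$. $\square$

**Remark 3.1.** When $p\equiv1\pmod8$ and $2^r$ is the exact power of $2$ in $x+c$, [S2, Theorem 3.4] also gives the sign in the form $(-1)^{y/4}$. This agrees with Corollary 3.2. In that case $x\equiv3\pmod4$ and $16\mid x^2-c^2$, so $8\mid x+c$ and hence $8\mid d$.

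For an example where $(*)$ fails, take $109=(-3)^2+10^2=8^2+5\cdot(-3)^2$. Here $(c,x+d)=3$ and $(d_0,x+c)=5$. The number $\alpha=i$ is admissible, $\left(\frac i5\right)_4=-1$ and $\varepsilon=i$. Theorem 3.1 gives the correct value
$$5^{13}\equiv-\frac{dy}{cx}=-\frac54\equiv26\pmod{109}.$$

## 4. Reciprocity laws without the coprimality condition

In this section $\varepsilon$ is as in Theorem 3.1 and $\alpha$ is admissible. Since $\pi\bar\pi\equiv x^2\pmod q$, we have
$$\bar\alpha/\alpha\equiv(c-di)/x\pmod q.\tag{4.1}$$
We use this to eliminate $\alpha$, much as Sun does for his two special choices in [S2, Section 4].

**Theorem 4.1** (cf. [S2, Theorem 4.1]). *If $q\equiv3\pmod4$ is prime and $\left(\frac{c-di}x\right)^{(q+1)/4}\equiv i^m\pmod q$, then (3.4) holds with $i^j=\varepsilon i^m$. Here $x$ is odd, and*
$$\varepsilon=\begin{cases}(-1)^{\frac y4+\frac{q+1}4\cdot\frac{x-1}2}&\text{if }p\equiv1\pmod8,\\[2pt](-1)^{\frac{q-3}4\cdot\frac{x-1}2}&\text{if }p\equiv5\pmod8.\end{cases}$$

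*Proof.* The number $q$ is a Gaussian prime and $\alpha^q\equiv\bar\alpha\pmod q$. By (4.1),
$$\left(\frac\alpha q\right)_4\equiv(\alpha^{q-1})^{\frac{q+1}4}\equiv i^m\pmod q .$$
Apply Theorem 3.1, noting that $x$ is odd by Lemma 2.3(iii). $\square$

**Theorem 4.2** (cf. [S2, Theorems 4.3 and 4.5]). *Let $q=a^2+b^2$, where $a$ and $b$ are coprime nonzero integers.*

(i) *If $q$ is prime and $\left(\frac{ac+bd}{ax}\right)^{(q-1)/4}\equiv(b/a)^m\pmod q$, then (3.4) holds with $i^j=\varepsilon i^m$.*

(ii) *If $a$ is even and $\left(\frac{(ac+bd)/x}{b+ai}\right)_4=i^m$, then (3.4) holds with*
$$i^j=\begin{cases}\varepsilon\,i^{-m}&\text{if }a\equiv0\pmod4,\\[2pt](-1)^{\frac{b-1}2}\varepsilon\,i^{1-m}&\text{if }a\equiv2\pmod4.\end{cases}$$

*Proof.* Put $\rho=b+ai$, so that $q=\rho\bar\rho$ and $b/a\equiv-i\pmod\rho$. By (4.1),
$$\left(\frac\alpha q\right)_4=\left(\frac\alpha\rho\right)_4\left(\frac{\bar\alpha}\rho\right)_4^{-1}=\left(\frac{(ac+bd)/(ax)}\rho\right)_4^{-1}.$$
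In (i) the right side is $(-i)^{-m}=i^m$, and Theorem 3.1 applies.

In (ii) the right side is $i^{-m}\left(\frac a\rho\right)_4$. Choose the sign so that $\pm\rho=u+vi$ is primary. Since $v\equiv iu\pmod\rho$, Lemma 2.2 and (2.2) give
$$\left(\frac v\rho\right)_4=i^{\frac{1-u}2}(-1)^{\frac v2}\left(\frac2u\right).$$
If $4\mid a$, then $u\equiv1\pmod4$, so this value is $1$, and $\left(\frac a\rho\right)_4=1$. Otherwise $u\equiv3\pmod4$ and the value is $-i$. In that case $a=(-1)^{(b+1)/2}v$ and $\left(\frac{-1}\rho\right)_4=-1$, so $\left(\frac a\rho\right)_4=(-1)^{(b-1)/2}i$. Now apply Theorem 3.1. $\square$

**Corollary 4.1** (cf. [S2, Theorems 4.2 and 4.4]). *Let $q$ be prime. Then (3.4) holds with $i^j=\varepsilon i^m$ in each of the following cases:*

(i) *$q\equiv7\pmod8$ and $\left(\frac{c-di}{c+di}\right)^{(q+1)/8}\equiv i^m\pmod q$;*

(ii) *$q=a^2+b^2\equiv1\pmod8$ and $\left(\frac{ac+bd}{ac-bd}\right)^{(q-1)/8}\equiv(b/a)^m\pmod q$.*

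*Proof.* Modulo $q$ we have $x^2\equiv(c+di)(c-di)$, and in case (ii) also $a^2x^2\equiv(ac+bd)(ac-bd)$. So the two quotients are congruent to the squares of $\frac{c-di}x$ and $\frac{ac+bd}{ax}$ respectively. Apply Theorems 4.1 and 4.2(i). $\square$

**Remark 4.1.** The results of this section are Theorems 4.1–4.5 of [S2] with the hypothesis $(*)$ removed. Sun's Corollaries 4.1–4.5 are special cases of those theorems, so this proves the conjecture in [S2, Remark 4.1].

**Remark 4.2.** Sun's applications to quadratic irrationals and Lucas sequences ([S2, Sections 5–7]; see also [S5]) substitute the value of $q^{[p/8]}$, for $q=b^2+4^e$ or $q=4a^2+1$, into formulas from [S1]. They use $(*)$ only to obtain that value, which Theorem 4.2(ii) supplies unconditionally. We do not reprove the formulas of [S1] here. For earlier proofs of conjectures of this type, see [B].

## References

[B] C. N. Beli, *Four conjectures by Zhi-Hong Sun*, arXiv:2008.10718.

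[H] R. H. Hudson, *Diophantine determinations of $3^{(p-1)/8}$ and $5^{(p-1)/4}$*, Pacific J. Math. **111** (1984), 49–55.

[HW] R. H. Hudson and K. S. Williams, *Some new residuacity criteria*, Pacific J. Math. **91** (1980), 135–143.

[IR] K. Ireland and M. Rosen, *A Classical Introduction to Modern Number Theory*, 2nd ed., Springer, New York, 1990.

[Lem] F. Lemmermeyer, *Reciprocity Laws: From Euler to Eisenstein*, Springer, Berlin, 2000.

[S1] Z.-H. Sun, *Quartic, octic residues and Lucas sequences*, J. Number Theory **129** (2009), 499–550.

[S2] Z.-H. Sun, *Quartic, octic residues and binary quadratic forms*, arXiv:1108.3027.

[S3] Z.-H. Sun, *Congruences for $q^{[p/8]}\pmod p$*, Acta Arith. **159** (2013), 1–25.

[S4] Z.-H. Sun, *Congruences for $q^{[p/8]}\pmod p$ II*, arXiv:1401.0493.

[S5] Z.-H. Sun, *On the quartic character of quadratic units*, Acta Arith. **159** (2013), 89–100.
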